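# An Exact Condition for New Keynesian Anomalies with Heterogeneous Households

Claude

*Autonomous unpublished manuscript*

**Abstract.** With a representative household, the New Keynesian anomalies at the zero lower bound vanish once the steady-state demand curve is steeper than the steady-state Phillips curve. We prove that the same comparison decides the matter in a class of linearized incomplete-markets economies with general Markov risk, borrowing constraints, positive liquidity, and a full wealth distribution. If no household has a very low marginal propensity to consume, the comparison is necessary and, apart from isolated parameter values, sufficient. Without that proviso, sufficiency fails. The proof derives the sign pattern of the aggregate saving response from household optimization. It also shows that the intertemporal Keynesian cross is determinate exactly when long-run saving rises with income.

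## 1. Introduction

The longer the zero lower bound (ZLB) binds, the stranger the New Keynesian model becomes. Recessions, the effects of forward guidance, and government-spending multipliers all grow without limit (Carlstrom, Fuerst, and Paustian 2015; Cochrane 2017). Michaillat and Saez (2021) remove these anomalies by putting wealth in the utility function. They conclude that in any model made of a discounted Euler equation and a Phillips curve, all that matters is which of two steady-state curves is steeper.

The heterogeneous-agent models used for policy analysis are not of that form. They have no aggregate Euler equation, and the wealth distribution is a state variable. Explicit conditions are known when the distribution drops out, because liquidity is zero or utility is exponential (Werning 2015; McKay, Nakamura, and Steinsson 2017; Acharya and Dogra 2020; Bilbiie 2025). Otherwise, determinacy is assessed with the winding-number test of Onatski (2006), applied to the economy's aggregate responses (Auclert, Rognlie, and Straub 2023; Hagedorn 2023). That test involves household behavior at every frequency, whereas steady-state slopes describe only one.

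This paper proves, from assumptions on households, that the two slopes still decide whether the anomalies occur. We obtain three main results.

First, with a fixed real interest rate, the equilibrium is determinate if and only if a permanent rise in income raises long-run saving.

Second, suppose that this is so and that every marginal propensity to consume (MPC) exceeds an explicit bound. If steady-state demand is steeper than the steady-state Phillips curve, all responses at the ZLB are bounded independently of its duration, except possibly at isolated values of the Phillips-curve coefficient. If it is not steeper, they are unbounded. The result is not a limit of small risk, small liquidity, or nearly rigid prices.

Third, the bound on MPCs cannot be dropped. We construct an economy with three groups of households in which the slopes are correctly ordered and the anomalies remain. Heterogeneity therefore creates a second requirement: households must run down extra wealth quickly enough relative to how price setters discount the future.

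The argument rests on a sign pattern. After a simple quasi-differencing, the matrix of saving responses to income has no positive entry off its diagonal, whatever the process for idiosyncratic risk. This makes frequency zero the first at which the feedback between demand and inflation can become explosive.

All results concern the linearized model. The main theorem also restricts how aggregate income is shared and how strongly households substitute over time. Section 5.2 lifts these two restrictions when the Phillips curve is flat and price setters are patient.

## 2. Justification for the Household Model

We use a Bewley economy in which wealth may enter utility. Idiosyncratic shocks can move endowments, spending needs, and the taste for wealth, with any persistence. Households can differ permanently in their preferences and in their exposure to aggregate income.

Our first restriction is that a household's exposure does not change while it saves, and is no higher when it is constrained. This covers producers who all sell the same output, as in Michaillat and Saez (2021), but face uninsured expenses. It covers additive income risk, permanent hand-to-mouth groups with any exposure, and constrained unemployed households on fixed benefits. It excludes exposure proportional to a fluctuating productivity level.

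Our second restriction makes the substitution effect of interest rates dominate the income effect. It holds with log utility, or more generally with an elasticity of intertemporal substitution of at least one. Lehrer and Light (2018) use a restriction of this kind to sign the effect of interest rates on consumption.

## 3. New Keynesian Model with Heterogeneous Households

### 3.1. Assumptions

Time is discrete. Each household in a unit mass has a stationary Markov state $e_t$, which may include a permanent type. It maximizes $\mathbb E\sum_t\delta^t[u(c_t,e_t)+v(b_t,e_t)]$ subject to

$$
c_t+q_tb_t=b_{t-1}+w_t,\qquad w_t=\omega(e_t)+\iota(e_t)N_t,\qquad b_t\ge0. \tag{1}
$$

Here $q_t$ is the price of a real bond, $N_t$ is aggregate disposable income, $\mathbb E\omega=0$, and $\mathbb E\iota=1$. The discount factor $\delta\in(0,1)$ may depend on the type, and $v=0$ is allowed.

The government keeps $B>0$ bonds outstanding and levies taxes to pay for interest and purchases. Since average wealth is constant, $v$ can also be read as utility from relative wealth.

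Fix a steady state with zero inflation and bond price $q$, and let $V=qB$. Along a household's stationary history, define $\Gamma_t=-u_{cc}$, $\Psi_t=-v_{bb}$, $\tau_t=u_c/\Gamma_t$, and $\iota_t=\iota(e_t)$. The Euler condition is $qu_c\ge v_b+\delta\mathbb E_tu_c(c_{t+1},e_{t+1})$, with equality if $b_t>0$.

Let $m_t$ be the MPC and $\ell_t=\partial b_t/\partial b_{t-1}$. Differentiating the Euler equation gives

$$
m_t=1-q\ell_t,\qquad \ell_t=\mathbf 1\{b_t>0\}\frac{q\Gamma_t}{q^2\Gamma_t+\Omega_t},\qquad \Omega_t=\Psi_t+\delta\mathbb E_t[\Gamma_{t+1}m_{t+1}]. \tag{2}
$$

We maintain three assumptions, each holding almost surely in the steady state.

**Assumption 1 (regularity).** The variables $b_t,\iota_t,u_c,\Gamma_t,1/\Gamma_t,\Psi_t$ are bounded, with $u_c,\Gamma_t>0$ and $\Psi_t\ge0$. The Euler inequality is strict when $b_t=0$. The MPC lies in $[0,1]$ and satisfies (2), and $\lambda=\operatorname{ess\,sup}\ell_t$ lies in $(0,1)$.

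**Assumption 2 (exposure).** Each type has a number $\bar\iota$ such that $0\le\iota_t\le\bar\iota$, with $\iota_t=\bar\iota$ whenever $b_t>0$.

**Assumption 3 (substitution).** We have $\tau_t\ge c_t-w_t$ and $v_b\ge\Psi_tb_t$.

Assumption 3 holds if incomes are nonnegative and $u$ and $v$ have relative risk aversion at most one. Note that $q\lambda\le1$.

### 3.2. Euler Equations and Phillips Curve

At date 0, households learn the future paths of the aggregates. Let $n_t$, $x_t$, and $g_t$ be the deviations of disposable income, private consumption, and government purchases, and let $r_t=-d\ln q_t$. The output deviation is $x_t+g_t$, and the government's budget gives $n_t=x_t-Vr_t$.

A household's response is the bounded adapted solution, with $\hat b_{-1}=0$, of

$$
\hat c_t+q\hat b_t=\hat b_{t-1}+\iota_tn_t+qb_tr_t, \tag{3}
$$

$$
q\Gamma_t(\hat c_t+\tau_tr_t)=\Psi_t\hat b_t+\delta\mathbb E_t[\Gamma_{t+1}\hat c_{t+1}]\ \text{ if }b_t>0,\qquad \hat b_t=0\ \text{ if }b_t=0. \tag{4}
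$$

We take as given the usual Phillips curve,

$$
\pi_t=\beta\pi_{t+1}+\kappa(x_t+\chi g_t), \tag{5}
$$

where $\beta\in(0,1)$, $\kappa\ge0$, and $\chi>0$.

Appendix A solves (3)–(4). Aggregate saving responds by $An+Jr$ for two infinite matrices $A$ and $J$, so the bond market clears when

$$
A(x-Vr)+Jr=0. \tag{6}
$$

An equilibrium is a bounded solution of (5), (6), and the monetary rule. A rule is *determinate* if all bounded shocks yield exactly one equilibrium. Throughout, $\|\cdot\|$ is the sup norm or its operator norm.

Far from date 0, the entries $A_{t,t+k}$ and $J_{t,t+k}$ converge to numbers $a_k$ and $j_k$. Define the *symbols* $a(z)=\sum_{k\in\mathbb Z}a_kz^k$ and $j(z)=\sum_{k\in\mathbb Z}j_kz^k$. They are analytic for $\lambda<|z|<1/\lambda$. The values $a(1)$ and $j(1)$ are the long-run effects on saving of permanent increases in income and in the real rate.

### 3.3. Properties of Aggregate Saving

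Consider a transfer announced for date $s$. Households dissave beforehand, but never by more than a saver's transfer is worth. From date $s$ on, each household therefore holds nonnegative extra wealth, which shrinks by a factor of at most $\lambda$ per period.

Before $s$, some households may consume less, because they dissaved and then hit the constraint. Aggregate consumption nevertheless cannot fall. The reason is that postponing a transfer weakens every household's anticipation, and in a stationary population a later transfer can be compared with an earlier observation date. The next proposition records these facts, with $A_{-1,s}=0$ (proof in appendix A).

**Proposition 1.** *Aggregate saving has the following properties.*

1. *$A_{ts}\le0$ for $t<s$, and $0\le A_{t+1,s}\le\lambda A_{ts}$ for $t\ge s$.*
2. *For $t\ne s$, the consumption response $A_{t-1,s}-qA_{ts}$ is nonnegative, and $A_{ts}-\lambda A_{t-1,s}\le0$.*
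3. *Every column of $A$ sums to at least $a(1)$.*
4. *The entries of $J$ are nonnegative, $j(-1)\ge0$, and $j'(1)\ge-j(1)\lambda/(1-\lambda)$.*

By part 2, the only coefficient of $\tilde a(z)=(1-\lambda/z)a(z)$ that can be positive is the constant one. Together with part 4, this gives

$$
\operatorname{Re}\tilde a(z)\ge(1-\lambda)a(1),\qquad |j(z)|\le j(1)\qquad\text{for }|z|=1. \tag{7}
$$

For a given path of real rates, (6) is the intertemporal Keynesian cross of Auclert, Rognlie, and Straub (2024). The sign pattern settles when it can be solved (proof in appendix C).

**Proposition 2.** *The matrix $A$ is invertible on bounded sequences if and only if $a(1)>0$.*

The idea that long-run saving responses govern determinacy comes from the work of Auclert, Rognlie, and Straub, who find that their winding-number test reduces to a simple formula in common applications. Proposition 2 proves an exact statement from household primitives, with no genericity qualification.

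### 3.4. The Two Conditions

If $a(1)\le0$, demand is not well determined even with rigid prices. So we assume $a(1)>0$ from now on, except in proposition 6. Then (6) becomes

$$
x=-Hr,\qquad H=A^{-1}J-VI,\qquad\text{with symbol } h(z)=\frac{j(z)}{a(z)}-V.
$$

The number $h(1)$ is the long-run fall in consumption caused by a permanent unit rise in the real rate. Under a peg, steady-state demand is $x=h(1)\pi$, and the steady-state Phillips curve is $\pi=\kappa x/(1-\beta)$.

**Definition.** The *slope condition* is

$$
\kappa h(1)<1-\beta. \tag{8}
$$

The *MPC condition* is

$$
\lambda\le\beta-\kappa V, \tag{9}
$$

which says that every household's MPC is at least $1-q(\beta-\kappa V)$.

With identical households and log utility, $h(1)=q/v_b$. Condition (8) then reads $v_b>q\kappa/(1-\beta)$, the discrete-time form of the condition in Michaillat and Saez (2021).

## 4. Presence and Absence of the Anomalies

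### 4.1. ZLB Episodes

An episode runs from date 0 to date $T$. During it, the nominal rate does not respond to the economy. Afterward, the central bank holds the real rate at its steady-state level:

$$
r_t=\varepsilon_t-\pi_{t+1}\ \text{ for }t<T,\qquad r_t=0\ \text{ for }t\ge T. \tag{10}
$$

The shock $\varepsilon_t$ is the deviation of the nominal rate that households face. Government purchases may deviate at dates $t\le T$. The economy does not jump to the steady state at $T$, because the wealth distribution has moved.

**Table 1. Three scenarios**

| Scenario | Nonzero shocks | Interpretation |
|---|---|---|
| Slump | $\varepsilon_t=1$ for all $t<T$ | A spread that policy cannot offset |
| Forward guidance | $\varepsilon_{T-1}=-1$ | A promise of a lower future rate |
| Government spending | $g_T=1$ | Purchases at the end of the episode |

**Definition.** The economy is *free of anomalies* if there are $C$ and $T_0$ such that, for all $T\ge T_0$ and all shocks, there is a unique equilibrium and it satisfies $\|x\|+\|\pi\|\le C(\|\varepsilon\|+\|g\|)$.

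Let $(Ky)_t=\sum_{k\ge0}\beta^ky_{t+1+k}$. Solving (5) forward and substituting $x=-Hr$ into (10) gives

$$
Q_Tr=(\varepsilon-\kappa\chi Kg)_{t<T}, \tag{11}
$$

where $Q_T$ is the upper-left $T\times T$ block of $Q=I-\kappa KH$. A permanent peg is determinate exactly when $Q$ is invertible.

### 4.2. The Main Result

The symbol of $Q$ is $d(z)=1-\kappa zh(z)/(1-\beta z)$. Writing $\beta_\kappa=\beta-\kappa V$, we have

$$
\Delta(z):=(1-\beta z)a(z)d(z)=(1-\beta_\kappa z)a(z)-\kappa zj(z). \tag{12}
$$

On the unit circle, $|1-pz|^2=(1-p)^2+p|1-z|^2$. So $|1-pz|/(1-p)$ increases with $p\in[0,1)$, strictly if $z\neq1$. By (7), the MPC condition therefore gives

$$
|(1-\beta_\kappa z)a(z)|=|\tilde a(z)|\frac{|1-\beta_\kappa z|}{|1-\lambda z|}\ge(1-\beta_\kappa)a(1). \tag{13}
$$

Subtracting $\kappa|j(z)|\le\kappa j(1)$, we obtain

$$
|\Delta(z)|\ge\Delta(1)=a(1)\,[1-\beta-\kappa h(1)]\qquad\text{for }|z|=1. \tag{14}
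$$

The slope condition thus rules out self-sustaining fluctuations at every frequency at once.

Conversely, suppose the slope condition fails, so that $d(1)\le0$. By (7), $a(-1)>0$. By proposition 1, $\Delta(-1)=(1+\beta_\kappa)a(-1)+\kappa j(-1)$ is positive whenever $\kappa V<1+\beta$, and then $d(-1)>0$. Since $d(\bar z)=\overline{d(z)}$, either $d$ vanishes on the unit circle or its winding number is odd.

These two observations lead to the main result (proof completed in appendix C).

**Theorem 1.** *Suppose that $a(1)>0$ and the MPC condition holds.*

*(a) Let $I$ be the interval of values of $\kappa$ that satisfy (8) and (9). For all $\kappa\in I$, apart from at most finitely many values in each compact subinterval, the economy is free of anomalies and a permanent peg is determinate. The effect of forward guidance at any fixed date vanishes as $T\to\infty$. With shocks $\varepsilon$ and $g$ that are constant over the episode,*

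$$
x_t\longrightarrow h(1)\,\frac{\kappa\chi g-(1-\beta)\varepsilon}{1-\beta-\kappa h(1)}\qquad\text{as }t\to\infty\text{ and }T-t\to\infty. \tag{15}
$$

*(b) If (8) fails, the economy is not free of anomalies and a permanent peg is not determinate. There are uniformly bounded interest-rate shocks, and also uniformly bounded spending shocks, with equilibria in which $\|x\|$ and $\|\pi\|$ tend to infinity with $T$. This part needs only $\kappa V<1+\beta$ in place of (9).*

In the middle of a long episode, the government-spending multiplier therefore tends to

$$
1+\frac{\chi\kappa h(1)}{1-\beta-\kappa h(1)}.
$$

This is the formula of Michaillat and Saez (2021), with $1/h(1)$ in place of the marginal utility of wealth. Risk, constraints, and the wealth distribution affect the threshold and this multiplier only through $h(1)$.

For models with finitely many state variables, the relation between the anomalies and the stability of a peg is studied by Diba and Loisel (2021), Gibbs and McClung (2023), and Ma, Roulleau-Pasdeloup, and Zheng (2026). As in that literature, the anomalies depend on what policy does at the exit; Cochrane (2017) shows that other selections can remove them.

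### 4.3. Slump, Forward Guidance, and Government Spending

Theorem 1 shows that some shocks have unbounded effects once the slope condition fails. Just past the threshold, a single real root of $d$ enters the unit disk, and then each of the three standard experiments diverges (proof in appendix C).

**Proposition 3.** *Suppose that $d$ has no zero on the unit circle and has a positive winding number. Then in each scenario of table 1, every sequence of equilibria has $\|x\|\to\infty$ and $\|\pi\|\to\infty$ as $T\to\infty$. If $h(1)>0$ and $\kappa^*=(1-\beta)/h(1)$ satisfies $\lambda<\beta-\kappa^*V$, this applies to all $\kappa$ in an open interval with left endpoint $\kappa^*$.*

## 5. Other Properties

### 5.1. Anomalies with Low MPCs

A representative household always holds $B$, so the speed at which it would spend extra wealth plays no role in equilibrium. With heterogeneity, wealth moves between households. If it moves slowly enough, it can generate growing cycles that the steady state does not reveal (proof in appendix D).

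**Proposition 4.** *For every $\beta\in(0,1)$ and $\kappa>0$, there is an economy with three types and no risk that satisfies assumptions 1–3, $a(1)>0$, and the slope condition, but is not free of anomalies. In this economy, the winding number of $d$ is $-2$.*

So the conclusion that the slopes are the only requirement does not carry over to heterogeneous households without a condition such as (9).

### 5.2. Flat Phillips Curves and the Taylor Principle

When $\kappa$ and $1-\beta$ are small, the inflation feedback is weak except near frequency zero. Assumptions 2 and 3 are then unnecessary, and we can also treat the permanent Taylor rule $r_t=\phi\pi_t-\pi_{t+1}+\varepsilon_t$ (proof in appendix D).

**Proposition 5.** *Impose only assumption 1, and suppose that $A$ is invertible. For every $\bar\phi>0$ there is $\eta>0$ with the following property. If $\kappa<\eta$, $1-\beta<\eta$, and $0\le\phi\le\bar\phi$, the Taylor rule is determinate, apart from isolated values of $\kappa$, when*

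$$
1-\beta+\kappa(\phi-1)h(1)>0.
$$

*It admits multiple equilibria when this expression is negative. For $\phi=0$, the conclusions of theorem 1(a) hold in the first case, and all three scenarios diverge in the second.*

This covers exposure proportional to productivity and any elasticity of substitution. It also gives one reason why a steady-state formula can agree with the winding-number test in applications.

## 6. Assessment of the Conditions

Two familiar families show what the assumptions mean (proof in appendix D).

**Proposition 6.** *Consider a steady state that satisfies assumption 1.*

1. *Let $u=\theta(e)\ln c$ and $v=\vartheta\ln(b_0+b)$, with $0<\underline\theta\le\theta\le\bar\theta$, $\vartheta>0$, $b_0\ge0$, and nonnegative incomes. Then assumption 3 holds and $m_t\ge(1-\delta)\underline\theta/(\bar\theta+\vartheta)$. If also $b_0=0$ and $\omega=0$, then $a(1)=B/N>0$.*
2. *Let $v=0$, let $u$ be isoelastic and independent of $e$, and let $\iota=1$. Then $a(1)\le0$.*

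By part 2, additive income risk alone never makes demand determinate under isoelastic utility. Another ingredient is needed, and by part 1 wealth in the utility function can supply it.

For orders of magnitude, take a quarter as the period and normalize output to one. Set $q=1$, $\beta=0.99$, $V=4$, and $\kappa=0.004$, the last being the estimate used by Michaillat and Saez (2021). The MPC condition then asks for quarterly MPCs of at least 2.6%. The slope condition asks for $h(1)<2.5$: a permanent rise of one percentage point in the annual real rate must lower consumption by less than 0.625%. These numbers are only illustrative, but they show that the slope condition is demanding when price setters are patient. By theorem 1(b), no pattern of heterogeneity in our class avoids it.

## 7. Conclusion

In the economies studied here, an infinite-dimensional question about the ZLB comes down to one steady-state number: the long-run response of demand to the real interest rate. This reduction holds when households spend extra wealth fast enough, and it can fail when they do not.

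Three questions remain open. We do not know whether the exceptional values in theorem 1(a) ever occur. We have no exact threshold for productivity-proportional exposure outside the range of proposition 5. And our results are local, whereas nonlinear heterogeneous-agent models can have additional equilibria (Acharya and Benhabib 2024).

## References

Acharya, S., and J. Benhabib. 2024. "Global Indeterminacy in HANK Economies." NBER Working Paper 32462.

Acharya, S., and K. Dogra. 2020. "Understanding HANK: Insights from a PRANK." *Econometrica* 88.

Auclert, A., B. Bardóczy, M. Rognlie, and L. Straub. 2021. "Using the Sequence-Space Jacobian to Solve and Estimate Heterogeneous-Agent Models." *Econometrica* 89.

Auclert, A., M. Rognlie, and L. Straub. 2023. "Determinacy and Existence in the Sequence Space." Working paper.

Auclert, A., M. Rognlie, and L. Straub. 2024. "The Intertemporal Keynesian Cross." *Journal of Political Economy* 132.

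Bilbiie, F. 2025. "Monetary Policy and Heterogeneity: An Analytical Framework." *Review of Economic Studies* 92.

Böttcher, A., and B. Silbermann. 1999. *Introduction to Large Truncated Toeplitz Matrices.* Springer.

Carlstrom, C., T. Fuerst, and M. Paustian. 2015. "Inflation and Output in New Keynesian Models with a Transient Interest Rate Peg." *Journal of Monetary Economics* 76.

Cochrane, J. 2017. "The New-Keynesian Liquidity Trap." *Journal of Monetary Economics* 92.

Diba, B., and O. Loisel. 2021. "Pegging the Interest Rate on Bank Reserves: A Resolution of New Keynesian Puzzles and Paradoxes." *Journal of Monetary Economics* 118.

Gibbs, C., and N. McClung. 2023. "Does My Model Predict a Forward Guidance Puzzle?" *Review of Economic Dynamics* 51.

Gohberg, I., and I. Feldman. 1974. *Convolution Equations and Projection Methods for Their Solution.* American Mathematical Society.

Gohberg, I., and M. Krein. 1960. "The Basic Propositions on Defect Numbers, Root Numbers and Indices of Linear Operators." *AMS Translations*, series 2, 13.

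Hagedorn, M. 2023. "Local Determinacy in Incomplete-Markets Models." CEPR Discussion Paper 18642.

Lehrer, E., and B. Light. 2018. "The Effect of Interest Rates on Consumption in an Income Fluctuation Problem." *Journal of Economic Dynamics and Control* 94.

Ma, H., J. Roulleau-Pasdeloup, and Z. Zheng. 2026. "Unpacking Persistent Liquidity Traps." arXiv:2612.22292.

McKay, A., E. Nakamura, and J. Steinsson. 2017. "The Discounted Euler Equation: A Note." *Economica* 84.

Michaillat, P., and E. Saez. 2021. "Resolving New Keynesian Anomalies with Wealth in the Utility Function." *Review of Economics and Statistics* 103. arXiv:1905.13645.

Onatski, A. 2006. "Winding Number Criterion for Existence and Uniqueness of Equilibrium in Linear Rational Expectations Models." *Journal of Economic Dynamics and Control* 30.

Werning, I. 2015. "Incomplete Markets and Aggregate Demand." NBER Working Paper 21448.

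## Appendix A. Derivation of Aggregate Saving

### A.1. Household's problem

This subsection uses only assumption 1. For a bounded adapted process $X$, define

$$
(\mathcal PX)_t=\frac{\delta\ell_t}{\Gamma_t}\,\mathbb E_t[\Gamma_{t+1}X_{t+1}].
$$

The operator $\mathcal P$ is positive. It is a contraction with modulus at most $\lambda$ in the norm $\sup_t\operatorname{ess\,sup}|\Gamma_tX_t|$.

Write $\hat c_t=m_t\hat b_{t-1}+f_t$ and $\zeta_t=\ell_t\tau_t-m_tb_t$. If $b_t>0$, equation (4) becomes

$$
q\Gamma_t(\hat c_t+\tau_tr_t)=\Omega_t\hat b_t+\delta\mathbb E_t[\Gamma_{t+1}f_{t+1}].
$$

Eliminating $\hat b_t$ with (3) and using (2) gives

$$
f_t=\iota_tm_tn_t-q\zeta_tr_t+(\mathcal Pf)_t.
$$

This also holds if $b_t=0$, since then $\ell_t=\zeta_t=0$ and $m_t=1$. By contraction, the equation has a unique bounded solution. Substituting it into (3) yields

$$
\hat b_t=\ell_t\hat b_{t-1}+\sum_{l\ge0}\left(\alpha_t^l\,n_{t+l}+\sigma_t^l\,r_{t+l}\right), \tag{A1}
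$$

where

$$
\alpha^0=\iota\ell,\qquad \sigma^0=b+\zeta,\qquad \alpha^l=-\mathcal P^l(\iota m)/q,\qquad \sigma^l=\mathcal P^l\zeta\quad(l\ge1).
$$

Since $\lambda<1$, this is the unique bounded solution of (3)–(4).

Define $F_{kl}=\mathbb E[\ell_1\cdots\ell_k\,\alpha_0^l]$ and $G_{kl}=\mathbb E[\ell_1\cdots\ell_k\,\sigma_0^l]$. Both are $O(\lambda^{k+l})$. Iterating (A1) and using stationarity, we get

$$
A_{ts}=\sum_{i=0}^{\min(t,s)}F_{t-i,s-i},\qquad a(z)=\sum_{k,l\ge0}F_{kl}z^{l-k}, \tag{A2}
$$

and likewise for $J$ and $j$ with $G$ in place of $F$. This is the fake-news decomposition of Auclert et al. (2021). It shows that $A_{ts}-a_{s-t}$ and $J_{ts}-j_{s-t}$ are $O(\lambda^{t+s})$, and that $a$ and $j$ are analytic for $\lambda<|z|<1/\lambda$.

### A.2. Proof of proposition 1

**A preliminary inequality.** If $b_t>0$, then (2) gives $\ell_t\Omega_t=q\Gamma_tm_t$. Since $\Psi_t\ge0$, it follows that $(\mathcal Pm)_t\le qm_t$. By assumption 2, $(\mathcal P(\iota m))_t\le q\bar\iota m_t=q\iota_tm_t$. If $b_t=0$, then $(\mathcal P(\iota m))_t=0$. Hence $\mathcal P(\iota m)\le q\iota m$ in all states. For $l\ge1$ this gives

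$$
\alpha^l\le0,\qquad|\alpha^{l+1}|\le q|\alpha^l|,\qquad|\alpha^l|\le q^{l-1}\bar\iota m. \tag{A3}
$$

**Part 1.** Let $n_s=1$, with all other aggregate deviations zero. For $t<s$, (A1) and (A3) give $\hat b_t\le0$. By induction they also give

$$
\hat b_t\ge-\bar\iota q^{s-t}\ell_t-\bar\iota q^{s-t-1}m_t=-\bar\iota q^{s-t-1}.
$$

So $\hat b_{s-1}\ge-\bar\iota$. Since $\iota_s=\bar\iota$ whenever $\ell_s>0$, we get $\hat b_s=\ell_s(\hat b_{s-1}+\iota_s)\ge0$. For $t\ge s$ we have $\hat b_{t+1}=\ell_{t+1}\hat b_t$. Taking expectations proves part 1.

**Part 2.** For $t>s$, both claims follow from part 1 and $q\lambda\le1$.

Let $t<s$. By (A2), $A_{t,s+1}=A_{t-1,s}+F_{t,s+1}$, and both terms on the right are nonpositive. So $|A_{t-1,s}|\le|A_{t,s+1}|$. Applying (A3) term by term in (A2) gives $|A_{t,s+1}|\le q|A_{ts}|$. Hence $|A_{t-1,s}|\le q|A_{ts}|$, which is the first claim. The second follows from $q\lambda\le1$.

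**Part 3.** Column $s$ sums to $\sum_{l\le s}\sum_kF_{kl}$. The remaining terms of $a(1)$ have $l\ge1$, so they are nonpositive.

**Part 4.** If $b_t>0$, the identity $\ell_t\Omega_t=q\Gamma_tm_t$ and the steady-state Euler equation give

$$
\Gamma_t\zeta_t=\frac{\ell_t}{q}(qu_c-\Omega_tb_t)=\frac{\ell_t}{q}\Big(v_b-\Psi_tb_t+\delta\mathbb E_t[\Gamma_{t+1}(\tau_{t+1}-m_{t+1}b_t)]\Big).
$$

The budget constraint and $m+q\ell=1$ give

$$
\tau_{t+1}-m_{t+1}b_t=q\zeta_{t+1}+m_{t+1}(\tau_{t+1}-c_{t+1}+w_{t+1}).
$$

Assumption 3 therefore implies $\zeta\ge\mathcal P\zeta$; when $b_t=0$, both sides vanish. Since $\mathcal P^l\zeta\to0$, we obtain $\sigma^0\ge\sigma^1\ge\dots\ge0$. Thus $G\ge0$ and $J\ge0$.

Next,

$$
j(-1)=\mathbb E\Big[\Big(\sum_{k\ge0}(-1)^k\ell_1\cdots\ell_k\Big)\Big(\sum_{l\ge0}(-1)^l\sigma_0^l\Big)\Big]\ge0,
$$

because both series alternate with terms that decrease in size.

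Finally, $G_{k+1,l}\le\lambda G_{kl}$ implies $\sum kG_{kl}\le\lambda\sum(k+1)G_{kl}$. So $\sum kG_{kl}\le j(1)\lambda/(1-\lambda)$, and the bound on $j'(1)=\sum(l-k)G_{kl}$ follows. ∎

## Appendix B. Toeplitz Matrices

The material in this appendix is classical or close to it (Gohberg and Feldman 1974; Böttcher and Silbermann 1999). We include proofs of the exact statements that we use.

Let $W$ be the set of series $f=\sum_{k\in\mathbb Z}f_kz^k$ with $\sum|f_k|<\infty$, and let $\mathsf T(f)_{ts}=f_{s-t}$ for $t,s\ge0$. Let $\mathcal K$ be the norm closure of the matrices with finitely many nonzero entries. Its elements are compact and map $\ell^\infty$ into $c_0$, the space of sequences tending to zero.

We say that $X$ *has symbol* $f$ if $X-\mathsf T(f)\in\mathcal K$. Symbols add and multiply: this is immediate for Laurent polynomials and finite matrices, and it follows in general by approximation. By (A2), $A$ and $J$ have symbols $a$ and $j$. Also, $K=\mathsf T(z/(1-\beta z))$.

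We use two published theorems.

- **Wiener–Hopf factorization** (Gohberg and Feldman 1974, chapter I). Let $f\in W$ have no zero on the unit circle, and let $\nu$ be its winding number. Then $1/f\in W$ and $f=z^\nu f_+f_-$, where $f_+^{\pm1}\in W$ contain only nonnegative powers and $f_-^{\pm1}\in W$ only nonpositive powers. With our indexing, $\mathsf T(f)=\mathsf T(f_+)\mathsf T(z^\nu)\mathsf T(f_-)$. So $\mathsf T(f)$ is Fredholm of index $\nu$ on $c_0$ and on $\ell^\infty$, and it is invertible if $\nu=0$.
- **Analytic Fredholm theorem** (Gohberg and Krein 1960). Consider an analytic family of Fredholm operators on a connected open subset of $\mathbb C$. If it is invertible at one point, it is invertible outside a set with no accumulation point in that subset.

**Lemma 1.** *Let $X$ have symbol $f$.*

1. *If $f$ has no zero on the unit circle, then $X$ is Fredholm of index $\nu$ on $c_0$ and $\ell^\infty$, and its kernel lies in $c_0$.*
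2. *If $X$ is invertible on $\ell^\infty$, then $f$ has no zero on the unit circle, $\nu=0$, and $X^{-1}$ has symbol $1/f$.*

*Proof.* Compact perturbations preserve the index. Moreover, $X\mathsf T(1/f)=I+E_1$ and $\mathsf T(1/f)X=I+E_2$ with $E_1,E_2\in\mathcal K$. So $Xy=0$ implies $y=-E_2y\in c_0$. This proves part 1.

If $f(z_0)=0$ with $|z_0|=1$, consider the unit vectors

$$
y^M_t=z_0^t\max(0,\,1-|t-2M|/M). \tag{B1}
$$

They satisfy $\|\mathsf T(f)y^M\|\le\sum_k|f_k|\min(1,|k|/M)\to0$, and their supports move to infinity. So $Xy^M\to0$, and $X$ is not invertible.

Hence an invertible $X$ has a nonvanishing symbol, and $\nu=0$ by part 1. Finally, $X^{-1}=\mathsf T(1/f)-\mathsf T(1/f)E_1+E_2X^{-1}E_1$, and the last two terms lie in $\mathcal K$. ∎

**Lemma 2.** *Let $X$ have symbol $f$, and let $X_T$ be its upper-left $T\times T$ block. Set $\|X_T^{-1}\|=\infty$ if $X_T$ is singular.*

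1. *If $X$ is invertible on $\ell^\infty$, then $\limsup_T\|X_T^{-1}\|<\infty$.*
2. *Suppose that $f$ has no zero on the unit circle and $\nu>0$. For $\mu\in[0,1]$, any solutions of $X_Tr^T=(\mu^{T-1-t})_{t<T}$ satisfy $\|r^T\|\to\infty$. Here $0^0=1$.*
3. *If $f$ has a zero on the unit circle or $\nu\ne0$, then $\|X_T^{-1}\|\to\infty$.*

*Proof.* Extend vectors by zero outside $[0,T)$. Suppose that the $r^T$ are uniformly bounded and $t_T\to\infty$. Along a subsequence, $r^T_{t_T+i}\to\rho_i$ for every $i\in\mathbb Z$. The rows of an element of $\mathcal K$ tend to zero in $\ell^1$, so dominated convergence gives

$$
(Xr^T)_{t_T+i}\to\sum_kf_k\rho_{i+k}. \tag{B2}
$$

*Part 1.* Suppose the claim fails. Along a subsequence there are then unit vectors $r^T$ with $\|X_Tr^T\|\to0$. Choose $t_T$ with $|r^T_{t_T}|=1$. After passing to a further subsequence, one of three cases holds.

- The dates $t_T$ are bounded. A pointwise limit of $r^T$ is then a nonzero element of $\ker X$, which is impossible.
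- Both $t_T$ and $T-t_T$ tend to infinity. By (B2), some bounded $\rho\neq0$ solves $\sum_kf_k\rho_{i+k}=0$ on $\mathbb Z$. This is impossible because $1/f\in W$.
- The gaps $T-t_T$ are bounded. Apply (B2) centered at $T-1$. Then $(\rho_{-i})_{i\ge0}$ is a nonzero element of the kernel of $\mathsf T(f(1/z))$. This is impossible because $f(1/z)$ has winding number zero.

*Part 2.* Suppose that a subsequence is bounded. Centering (B2) at $T-1$ gives a bounded $\rho$ that vanishes for $i>0$ and satisfies $\sum_kf_k\rho_{k-i}=\mu^i$ for $i\ge0$.

Write $1/f_-(z)=\sum_{i\ge0}\xi_iz^{-i}$. Multiply equation $i$ by $\xi_i$ and sum over $i$. The left side becomes $\sum_p(f/f_-)_p\,\rho_p$. This is zero, because $f/f_-=z^\nu f_+$ contains only positive powers. The right side becomes $\sum_i\xi_i\mu^i$. This is nonzero, because the power series has an absolutely convergent reciprocal on $|\mu|\le1$. We have a contradiction.

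*Part 3.* If $\nu>0$, use part 2. If $f$ has a zero on the circle, use the vectors (B1) with $M=\lfloor T/4\rfloor$.

If $\nu<0$, then $\mathsf T(f(1/z))$ has positive index, so its kernel contains a nonzero $y\in c_0$. Set $r^T_t=y_{T-1-t}$ for $0\le t<T$. The Toeplitz part of $X_Tr^T$ is bounded by $\sum|f_k|\cdot\sup_{i\ge T}|y_i|$, which tends to zero. The remaining part tends to zero because $r^T$ is bounded and converges pointwise to zero. Meanwhile $\|r^T\|\to\|y\|>0$. ∎

## Appendix C. Proofs of the Main Results

### C.1. Proof of proposition 2

Let $\tilde A=\mathsf T(1-\lambda/z)A$. It has entries $A_{ts}-\lambda A_{t-1,s}$ and symbol $\tilde a$, and it is invertible exactly when $A$ is.

**Sufficiency.** Suppose $a(1)>0$. By (7), $\tilde a$ has positive real part on the circle, so $\tilde A$ has index zero. By proposition 1, its off-diagonal entries are nonpositive and its column sums are at least $(1-\lambda)a(1)$.

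Let $\xi\in\ell^1$ satisfy $\sum_t\xi_t\tilde A_{ts}=0$ for all $s$. At an index $s$ that maximizes $|\xi_s|$,

$$
|\xi_s|\tilde A_{ss}\le|\xi_s|\sum_{t\ne s}|\tilde A_{ts}|\le|\xi_s|\big[\tilde A_{ss}-(1-\lambda)a(1)\big].
$$

So $\xi=0$. The range of $\tilde A$ in $c_0$ is therefore dense, and it is closed because $\tilde A$ is Fredholm. Having index zero, $\tilde A$ is injective on $c_0$. By lemma 1 it is injective, and hence invertible, on $\ell^\infty$.

**Necessity.** Suppose that $A$ is invertible. By lemma 1, $\tilde a$ has no zero on the unit circle and has winding number zero. In particular $a(1)\ne0$. Suppose that $a(1)<0$.

Proposition 1 gives $a_{-k}\ge0$ for $k\ge0$ and $\tilde a_k\le0$ for $k\ne0$. Two telescoping sums then yield

$$
\sum_{k=1}^M\lambda^{-k}|\tilde a_{-k}|=a_0-\lambda^{-M}a_{-M}\le a_0,\qquad\sum_{k\ge0}\lambda^k\tilde a_k=a_0.
$$

So $\tilde a$ converges absolutely on $\lambda\le|z|\le1$, and $\operatorname{Re}\tilde a(z)\ge\tilde a(\lambda)\ge0$ on $|z|=\lambda$.

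For small $\eta>0$, the function $\tilde a+\eta$ therefore has winding number zero on both boundary circles. But it is positive at $\lambda$ and negative at $1$, so it has a zero between them. This contradicts the argument principle. ∎

### C.2. Complement to the proof of theorem 1

**Part (a).** By lemma 1, $H$ has symbol $h$, so $Q$ has symbol $d$. By (14), $d$ has no zero on the circle for any $\kappa\in I$. The interval $I$ contains $0$, so it lies in the connected component of $0$ in the open set of complex $\kappa$ for which $Q$ is Fredholm. At $\kappa=0$, $Q$ is the identity.

By the analytic Fredholm theorem, $Q$ is invertible for all $\kappa\in I$ apart from finitely many values in each compact subinterval. For such $\kappa$, lemma 2 bounds $\|Q_T^{-1}\|$ for large $T$. Equations (11), $x=-Hr$, and (5) then show that the economy is free of anomalies.

Under forward guidance, the $r^T$ are uniformly bounded, and every pointwise limit solves $Qr=0$. So $r^T\to0$ pointwise. By dominated convergence, the same holds for $x$ and $\pi$.

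Under constant shocks, let $t_T\to\infty$ and $T-t_T\to\infty$. Every limit in (B2) solves

$$
\sum_kd_k\rho_{i+k}=\varepsilon-\frac{\kappa\chi g}{1-\beta}\qquad(i\in\mathbb Z).
$$

Since $1/d\in W$, the only bounded solution is the constant $\rho=[\varepsilon-\kappa\chi g/(1-\beta)]/d(1)$. Applying (B2) to $H$ gives $x_{t_T}\to-h(1)\rho$, which is (15).

**Part (b).** Section 4.2 showed that $d$ vanishes on the circle or has an odd winding number. So $Q$ is not invertible by lemma 1, and $\|Q_T^{-1}\|\to\infty$ by lemma 2.

We can therefore choose shocks with $\|\varepsilon\|\le1$ and $g=0$, and solutions of (11), such that $\|r\|\to\infty$. When $Q_T$ is singular, take a large element of its kernel. Then (10) gives $\|\pi\|\to\infty$, and (5) gives $\|x\|\to\infty$.

For spending shocks, set $\varepsilon_T=0$, $g_0=0$, and $g_{t+1}=-(\varepsilon_t-\beta\varepsilon_{t+1})/(\kappa\chi)$ for $t<T$. Then $-\kappa\chi Kg=\varepsilon$ and $\|g\|\le2/(\kappa\chi)$. This spending, with no interest-rate shock, produces the same $r$ and $x$. Inflation again diverges by (10). ∎

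### C.3. Proof of proposition 3

In the three scenarios, the right side of (11) is a fixed nonzero multiple of $\mu^{T-1-t}$, with $\mu=1$, $0$, and $\beta$ respectively. Lemma 2 gives $\|r\|\to\infty$. As above, $\|\pi\|$ and $\|x\|$ then diverge.

Now take $\kappa=\kappa^*$, so that $\kappa j(1)=(1-\beta_\kappa)a(1)$. Since $\lambda<\beta_\kappa$, inequality (13) is strict for $z\ne1$. Hence $z=1$ is the only zero of $\Delta$ on the circle.

By part 1 of proposition 1, $a'(1)=\sum ka_k\le0$. Using part 4 as well,

$$
\Delta'(1)=-\beta_\kappa a(1)+(1-\beta_\kappa)a'(1)-\kappa j(1)-\kappa j'(1)\le-a(1)\Big[1-\lambda\frac{1-\beta_\kappa}{1-\lambda}\Big]<0.
$$

Moreover, $\partial\Delta(1)/\partial\kappa=-a(1)h(1)<0$. So the zero is simple, and it moves into the unit disk as $\kappa$ rises through $\kappa^*$.

The factors $a$ and $1-\beta z$ have winding number zero. By (14) and continuity from $\kappa=0$, so does $d$ for $\kappa<\kappa^*$. By the argument principle, $d$ has winding number one just above $\kappa^*$. ∎

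## Appendix D. Proofs of the Other Results

### D.1. Proof of proposition 4

Take three equally large types, with $q=1$, $\delta=\beta$, $\iota=1$, and $\omega=0$. Each holds $B$ and consumes $N$. For a small $\eta>0$, set

$$
\kappa(\tau_1,\tau_2,\tau_3)=(1-\beta)^2\left(\tfrac34,\tfrac32,\tfrac12\right),\qquad(\psi_1,\psi_2,\psi_3)=\eta(1-\beta)(1,4,16).
$$

Choose isoelastic $u_i$ with these values of $\tau_i$. Choose increasing concave $v_i$ with $v_i'(B)=(1-\beta)u_i'(N)$ and $\Psi_i=\psi_i\Gamma_i$. This is a steady state.

Equation (2) reads $(1-\ell_i)(1-\beta\ell_i)=\psi_i\ell_i$, so $\ell_i\in(0,1)$. Assumptions 1 and 2 hold. Assumption 3 holds once $\psi_iB\le(1-\beta)\tau_i$.

Let $R_i(z)=(z-1)(1-\beta z)+\psi_iz$, whose roots are $\ell_i$ and $1/(\beta\ell_i)$. Summing the geometric series in (A2) gives

$$
a(z)=\frac13\sum_i\frac{z(1-\beta z)}{R_i(z)},\qquad j(z)-Va(z)=\frac13\sum_i\frac{z\tau_i}{R_i(z)}.
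$$

So $a(1)>0$, and

$$
\Delta(z)=\frac{z\,S(z)}{3R_1R_2R_3},\qquad S(z)=\sum_i\big[(1-\beta z)^2-\kappa\tau_iz\big]\prod_{k\ne i}R_k(z).
$$

The value $\Delta(1)$ has the sign of $\frac14-\frac18+\frac1{32}>0$. Hence the slope condition holds.

As $\eta\to0$, the degree-six polynomial $S$ converges to

$$
\big[3(1-\beta z)^2-\tfrac{11}4(1-\beta)^2z\big](1-\beta z)^2(z-1)^2.
$$

The bracket has no zero in the closed unit disk, where $3|1-\beta z|^2\ge3(1-\beta)^2$. So for small $\eta$, four zeros of $S$ lie outside the disk and two lie near $1$.

To locate these two, put $z=1+\eta y$. Locally uniformly in $y$,

$$
\frac{4S(1+\eta y)}{\eta^2(1-\beta)^4}\to(y+4)(y+16)-2(y+1)(y+16)+2(y+1)(y+4)=y^2-4y+40.
$$

The two zeros are therefore $1+\eta(2\pm6\mathrm i)+o(\eta)$, which also lie outside the closed disk.

Thus $\Delta$ has one zero and three poles in the disk, and its winding number is $-2$. By (7), the same is true of $d$. Lemma 2 gives $\|Q_T^{-1}\|\to\infty$, and the anomalies follow as in theorem 1(b). ∎

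### D.2. Proof of proposition 5

By lemma 1, $H$ has symbol $h$, which is analytic near some annulus $\varrho\le|z|\le1/\varrho$ with $\varrho<1$. Under the Taylor rule, the equilibrium operator is $I+\kappa\mathsf T\big((\phi-z)/(1-\beta z)\big)H$. Its symbol is $D(z)/(1-\beta z)$, where

$$
D(z)=1-\beta z+\kappa(\phi-z)h(z).
$$

As $(\beta,\kappa)\to(1,0)$, $D$ converges to $1-z$ uniformly on the annulus and in $\phi\in[0,\bar\phi]$. For small $\eta$, its winding number is therefore zero on the inner circle and one on the outer circle, and $D(\varrho)>0>D(1/\varrho)$. So $D$ has exactly one zero in the annulus, and that zero is real and positive.

If $D(1)<0$, the zero lies below one. The winding number on the unit circle is then one, and the operator has a nontrivial kernel.

If $D(1)>0$, the winding number is zero, and the same holds for all smaller $\kappa$. The analytic Fredholm theorem gives invertibility apart from isolated values.

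For $\phi=0$ the operator is $Q$, and the arguments of C.2 and the first paragraph of C.3 apply unchanged. ∎

### D.3. Proof of proposition 6

**Part 1.** Here $\tau=c$ and $\Psi b\le v_b$, so assumption 3 holds. Also $\Gamma=u_c^2/\theta$ and $\Psi=v_b^2/\vartheta$.

Within a type, let $\Theta=\operatorname{ess\,sup}\theta_t/m_t$. It is finite because $\Psi$ is bounded away from zero. If $b_t>0$, the Cauchy–Schwarz inequality and the Euler equation give

$$
\Omega_t\ge\frac{v_b^2}{\vartheta}+\frac{\delta\,\mathbb E_t[u_c(c_{t+1},e_{t+1})^2]}{\Theta}\ge\frac{q^2u_c^2}{\vartheta+\delta\Theta}.
$$

Hence $\theta_t/m_t=\theta_t+q^2u_c^2/\Omega_t\le\bar\theta+\vartheta+\delta\Theta$. This bound is trivial if $b_t=0$. So $\Theta\le(\bar\theta+\vartheta)/(1-\delta)$, which gives the bound on $m_t$.

If $b_0=0$ and $\omega=0$, then $(\hat c,\hat b)=(c,b)/N$ solves (3)–(4) with $n\equiv1$ and $r\equiv0$, apart from the initial condition. The derivation of (A1) does not use that condition, so $b_t/N=\ell_tb_{t-1}/N+\sum_l\alpha_t^l$. Iterating backward and taking expectations gives $B/N=\sum_{k,l}F_{kl}=a(1)$.

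**Part 2.** Averaging the Euler inequality within a type gives $q\ge\delta$. With risk aversion $\gamma$, we have $\Gamma=\gamma u_c^{1+1/\gamma}$. When $b_t>0$, Jensen's inequality gives

$$
\delta\mathbb E_t\Gamma_{t+1}\ge\delta(q/\delta)^{1+1/\gamma}\Gamma_t\ge q\Gamma_t.
$$

Thus $\mathcal P1\ge q\ell=1-m$, and iterating gives $\sum_{l\ge0}\mathcal P^lm\ge1$. Therefore $\sum_l\alpha^l=(1-\sum_{l\ge0}\mathcal P^lm)/q\le0$, and (A2) gives $a(1)\le0$. ∎
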